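\documentclass[twoside,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fh}{\hat f}
\newcommand{\X}{\boldsymbol{x}}
\newcommand{\Xh}{\widehat{\boldsymbol{x}}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{contribution}{Contribution}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Limit Theorem\\ for the Gradient Lines of a Density Function}
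\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias-Castro and Qiao showed that the error made in estimating a gradient line of a density by that of a kernel density estimator converges weakly, once rescaled, to the solution of a linear stochastic differential equation. We give a short proof that uses no empirical process theory. It also removes the VC condition on the kernel and the logarithm in the condition on the bandwidth.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f$ be a smooth density on $\bbR^d$. Its gradient line from a point $x_0$ is the solution of
\begin{equation}\label{flow}
\X'(t) = \nabla f(\X(t)), \qquad \X(0) = x_0.
\end{equation}
These curves underlie the approach to clustering of Fukunaga and Hostetler \cite{FH}, in which two points are grouped together when their lines end at the same mode. They are also the curves that the mean shift algorithm tracks \cite{Cheng, AMP}.

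\subsection{Contribution}

From independent observations $X_1, \dots, X_n$ with density $f$, a kernel $K$ and a bandwidth $h$, form the density estimator and its gradient line,
\begin{equation}\label{flow hat}
\fh(x) = \frac1{nh^d} \sum_{i=1}^n K\Big(\frac{x - X_i}{h}\Big), \qquad
\Xh'(t) = \nabla \fh(\Xh(t)), \qquad \Xh(0) = x_0.
\end{equation}
The main result of Arias-Castro and Qiao \cite[Th~3.1]{AQ} identifies the weak limit of $\sqrt{nh^{d+1}}(\Xh - \X)$ on a finite time interval. Their proof relies on uniform convergence rates for the derivatives of $\fh$ \cite{GG}, which come from Talagrand's inequality for VC classes. These rates are used once to linearize the flow and once more for equicontinuity. The proof also expands a fourth moment as a $(d+4)$-fold integral. The resulting bound is too weak for Kolmogorov's criterion, so a chaining argument on a grid and a separate estimate between grid points follow.

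\begin{contribution}
We prove the theorem without any of these steps. The outside results needed are Gr\"onwall's inequality, Lindeberg's theorem, Kolmogorov's criterion, and the basic rules of weak convergence.
\end{contribution}

There are two reasons why this is possible. First, the linearization does not require $\nabla^2 \fh$ to be uniformly accurate. It only requires $\nabla \fh$ to be nearly affine on a small ball around $\X(t)$, on average over $t$. By Morrey's inequality, this follows from a moment bound on $\nabla^2 \fh$ at one point at a time. Second, an observation acts on the linear term at a bounded rate, and only for a time of order $h$. This yields the conditions of Lindeberg and of Kolmogorov directly.

\begin{contribution}
The same proof shows that the VC condition on the kernel can be dropped, and that $nh^{d+4}/\log n \to \infty$ can be relaxed to $nh^{d+4} \to \infty$.
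\end{contribution}

\subsection{More related work}

The proof in \cite{AQ} is modeled on that of Koltchinskii, Sakhanenko and Cai \cite{KSC}, who treat a vector field observed with noise. The same method is adapted to filaments in \cite{QP}. We retain two of its elements: the reduction to the error integrated along the true curve, by way of a continuous linear map, and the change of variables that gives the covariance. The bandwidth condition in \cite{KSC} has no logarithm, but the linearization there rests on a uniform consistency lemma that is stated without proof.

The result of \cite{KSC} has recently been extended to manifolds by Chang, Hu and Mostajeran \cite{CHM}, and to several curves at once by Oh and Sakhanenko \cite{OS}. Both papers control the estimated field and its derivative uniformly, under bandwidth conditions with logarithms. In \cite{OS} this is done with a spatial net, so that no entropy condition is imposed. The bound on the time that a curve spends in a ball of radius $h$ appears in \cite[App~B]{AQ} and in the proof of \cite[Cor~2.1]{OS}. We have not examined the appendices of \cite{OS} or the supplement to \cite{CHM}, and we claim no priority for deducing tightness from that bound.

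Our two general tools are classical, and we prove them in the form needed. Lemma~\ref{lem:moment} is a weak form of Rosenthal's inequality \cite{Rosenthal}, obtained by Bernstein's exponential method. Lemma~\ref{lem:Morrey} is a case of Morrey's inequality \cite[Sec~5.6.2]{Evans}. Passing from moments to suprema by a Sobolev embedding is a familiar device for random fields; see, e.g., \cite[Ch~3]{DZ}. What we add is its use in Proposition~\ref{prp:linear}, with an exit time, as a replacement for uniform consistency.

\subsection{Content}

Section~\ref{sec:setting} lists the assumptions and gives pointwise bounds on the estimator. Section~\ref{sec:weak} contains the theorem and its proof. Section~\ref{sec:discussion} comments on the hypotheses.

\section{Setting}
\label{sec:setting}

We write $\|\cdot\|$ for the Euclidean norm, extended entrywise to matrices and tensors.

\begin{assumption}\label{asp:f}
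For some $m_0 \ge 3$, the density $f$ is $m_0$ times differentiable, and $\kappa_m := \sup_x \|\nabla^m f(x)\|$ is finite for $m = 0, \dots, m_0$.
\end{assumption}

\begin{assumption}\label{asp:K}
The kernel $K$ is twice continuously differentiable and vanishes outside the unit ball. Its integral is one, and its moments of orders $1, \dots, k_0$ are zero.
\end{assumption}

Both assumptions are implied by those of \cite{AQ}. They make $\nabla f$ and $\nabla \fh$ Lipschitz, so that $\X$ and $\Xh$ exist and are unique, and $\Xh$ depends continuously on the sample. We fix $x_0$ and $T > 0$, and set
\[
\beta = \min\{m_0 - 1,\, k_0 + 1\}.
\]
Throughout the paper, $h = h_n$ satisfies
\begin{equation}\label{h}
h \to 0, \qquad nh^{d+4} \to \infty,
\end{equation}
and $n$ is large enough that $h \le 1 \le nh^{d+4}$. The letter $C$ stands for constants that depend only on $f$, $K$, $d$, $m_0$, $k_0$, $x_0$ and $T$.

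One inequality supplies all the higher moments that we need.

\begin{lemma}\label{lem:moment}
Let $\xi_1, \dots, \xi_n$ be iid in $\bbR^k$, with $\|\xi_1\| \le \sigma$ and $n \E\|\xi_1\|^2 \le \sigma^2$. Then $S = \sum_i (\xi_i - \E \xi_i)$ satisfies $\E\|S\|^p \le C_{k,p}\, \sigma^p$ for every integer $p \ge 1$, where $C_{k,p}$ depends only on $k$ and $p$.
\end{lemma}

\begin{proof}
Rescaling and working one coordinate at a time, we may take $\sigma = 1$ and $k = 1$. As $e^u \le 1 + u + u^2$ for $|u| \le 1$, we have $\E e^{\pm \xi_1} \le \exp(\pm \E \xi_1 + 1/n)$, and hence $\E e^{\pm S} \le e$. Now use $|S|^p \le p!\,(e^S + e^{-S})$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $\eta = h + (nh^{d+4})^{-1/2}$, which tends to zero. For every $x \in \bbR^d$,
\begin{align}
\big\|\E \nabla \fh(x) - \nabla f(x)\big\| &\le C h^\beta, \label{bias} \\
\E \big\|\nabla^2 \fh(x) - \nabla^2 f(x)\big\|^{2d} &\le C \eta^{2d}. \label{hessian}
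\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives $\E \nabla^m \fh(x) = \int K(z) \nabla^m f(x - hz)\, dz$ for $m = 1, 2$. For $m = 1$, expand $\nabla f(x - hz)$ in $z$ to order $\beta - 1 \le k_0$. The nonconstant terms integrate to zero against $K$, and the remainder is at most $\kappa_{\beta+1} h^\beta$ on the unit ball. This is \eqref{bias}.

For $m = 2$, the same formula bounds the bias by $Ch$. Moreover, $\nabla^2 \fh(x)$ is a sum of $n$ iid terms, each bounded by $C/(nh^{d+2})$ and nonzero with probability at most $Ch^d$. Since $nh^d \ge 1$, Lemma~\ref{lem:moment} applies with $\sigma = C(nh^{d+4})^{-1/2}$ and $p = 2d$, and \eqref{hessian} follows.
\end{proof}

\section{Weak convergence}
\label{sec:weak}

We write $\weak$ for weak convergence, $\cC[0,T]$ for the space of continuous maps from $[0,T]$ to $\bbR^d$ with the supremum norm, and $\|v\|_t = \sup_{0 \le s \le t} \|v(s)\|$. Define
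\begin{equation}\label{AQ}
A(t) = \nabla^2 f(\X(t)), \qquad
Q(t) = f(\X(t)) \int_\bbR \int_{\bbR^d} \nabla K(z) \nabla K\big(z + \tau \nabla f(\X(t))\big)^\top dz\, d\tau.
\end{equation}

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{asp:f} and \ref{asp:K} hold, and let $\nabla f(x_0) \ne 0$. Suppose that $h \to 0$, $nh^{d+4} \to \infty$ and $nh^{d+1+2\beta} \to 0$. Then $Q$ is continuous, with symmetric positive semidefinite values, and
\[
\sqrt{nh^{d+1}}\,(\Xh - \X) \weak U \quad \text{in } \cC[0,T],
\]
where, for a standard Brownian motion $W$ in $\bbR^d$, the Gaussian process $U$ solves
\begin{equation}\label{SDE}
dU(t) = A(t) U(t)\, dt + Q(t)^{1/2}\, dW(t), \qquad U(0) = 0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:critical}
The statement in \cite{AQ} asks that $f(x_0) > 0$ and leaves the condition $\nabla f(x_0) \ne 0$ implicit. That condition is used in the proof there, and without it the integral over $\tau$ in \eqref{AQ} diverges, so that \eqref{SDE} has no meaning. Theorem~\ref{thm:weak} therefore covers every case in which the limit in \cite[Th~3.1]{AQ} is defined. Section~\ref{sec:critical} gives the correct limit in the remaining case.
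\end{remark}

Besides the continuous mapping theorem and Slutsky's lemma, we use the following textbook facts.
\begin{itemize}
\item \emph{Gr\"onwall's inequality.} If $\phi$ is continuous, $\kappa \ge 0$, and $\phi(s) \le c + \kappa \int_0^s \phi$ for all $s \in [0,t]$, then $\phi(s) \le c e^{\kappa s}$ on $[0,t]$.
\item \emph{Lindeberg's theorem} \cite[Sec~7]{Billingsley}. Let $Z_n$ be a sum of $n$ independent centered vectors in $\bbR^k$, each bounded in norm by a constant $b_n \to 0$. If $\Cov Z_n \to \Sigma$, then $Z_n \weak \mathcal{N}(0, \Sigma)$.
\item \emph{Kolmogorov's criterion} \cite[Th~8.1, Th~12.3]{Billingsley}. Let $S_n$ and $V$ be continuous processes on $[0,T]$ starting at zero. If the finite dimensional marginals of $S_n$ converge to those of $V$, and $\E\|S_n(t) - S_n(s)\|^4 \le C(t-s)^2$ for all $n, s, t$, then $S_n \weak V$ in $\cC[0,T]$.
\end{itemize}

\subsection{Preliminaries}
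\label{sec:prelim}

Let $D_R$ be the closed ball of radius $R$ about the origin, and $|D_R|$ its volume.

\begin{lemma}\label{lem:Morrey}
If $g : \bbR^d \to \bbR^d$ is continuously differentiable and $g(0) = 0$, then
\[
\sup_{y \in D_R} \|g(y)\| \le 8RN, \qquad \text{where} \quad N^{2d} = \frac1{|D_R|} \int_{D_R} \|\nabla g\|^{2d}.
\]
\end{lemma}

\begin{proof}
For $y, w \in D_R$, we have $\|g(w) - g(y)\| \le 2R \int_0^1 \|\nabla g(y + \lambda(w - y))\|\, d\lambda$. As $w$ ranges over $D_R$, the point $y + \lambda(w-y)$ ranges over a ball of volume $\lambda^d |D_R|$ inside $D_R$. By Jensen's inequality, the mean of $\|\nabla g\|$ over that ball is at most $(\lambda^{-d} N^{2d})^{1/(2d)} = \lambda^{-1/2} N$. Averaging over $w$ thus shows that $g(y)$ lies within $4RN$ of the mean of $g$ over $D_R$. The same holds for $g(0) = 0$.
\end{proof}

For $v \in \cC[0,T]$, let $\sU v$ be the unique continuous solution of $u(t) = v(t) + \int_0^t A(s) u(s)\, ds$. The map $\sU$ is linear, and by Gr\"onwall's inequality,
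\begin{equation}\label{U bound}
\|\sU v\|_t \le e^{\kappa_2 T} \|v\|_t, \qquad 0 \le t \le T.
\end{equation}
The next result linearizes the flow, at any scale and from any starting point.

\begin{proposition}\label{prp:linear}
Under Assumptions \ref{asp:f} and \ref{asp:K} and \eqref{h}, let $a = a_n$ be any positive sequence tending to zero, and put
\begin{equation}\label{UV}
U_n = \frac{\Xh - \X}{a}, \qquad V_n(t) = \frac1a \int_0^t (\nabla \fh - \nabla f)(\X(s))\, ds.
\end{equation}
If $V_n \weak V$ in $\cC[0,T]$, then $U_n \weak \sU V$ in $\cC[0,T]$.
\end{proposition}

\begin{proof}
Let
\[
g_s(y) = \frac{\nabla \fh(\X(s) + ay) - \nabla \fh(\X(s))}{a} - A(s) y.
\]
Subtracting the equations for $\Xh$ and $\X$ gives $U_n'(s) = V_n'(s) + A(s) U_n(s) + g_s(U_n(s))$, that is,
\begin{equation}\label{remainder}
U_n - \sU V_n = \sU \Big(\int_0^{\cdot} g_s(U_n(s))\, ds\Big).
\end{equation}
Fix $R > 1$. We have $g_s(0) = 0$ and $\nabla g_s(y) = \nabla^2 \fh(\X(s) + ay) - \nabla^2 f(\X(s))$. Since $\nabla^2 f$ is Lipschitz, \eqref{hessian} gives $\E\|\nabla g_s(y)\|^{2d} \le C(\eta + aR)^{2d}$ for each $s$ and each $y \in D_R$. By Lemma~\ref{lem:Morrey}, Jensen's inequality and Fubini's theorem,
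\begin{equation}\label{rho}
\rho_n := \int_0^T \sup_{y \in D_R} \|g_s(y)\|\, ds \qquad \text{satisfies} \qquad \E \rho_n \le CR(\eta + aR) \to 0.
\end{equation}

Fix $\eps \in (0,1)$. Suppose that $\|\sU V_n\|_T \le R - 1$ and $\|U_n - \sU V_n\|_T \ge \eps$, and let $t$ be the first time at which $\|U_n(t) - \sU V_n(t)\| = \eps$. Up to time $t$ the path $U_n$ stays in $D_R$, so \eqref{U bound} and \eqref{remainder} give $\eps \le e^{\kappa_2 T} \rho_n$. By Markov's inequality, therefore,
\[
\P\big(\|U_n - \sU V_n\|_T \ge \eps\big) \le \P\big(\|\sU V_n\|_T > R - 1\big) + e^{\kappa_2 T} \E\rho_n / \eps.
\]
Because $\sU$ is continuous, $\sU V_n \weak \sU V$. Letting $n \to \infty$ and then $R \to \infty$, we find that $\|U_n - \sU V_n\|_T \to 0$ in probability, and Slutsky's lemma concludes.
\end{proof}

For the rest of Section~\ref{sec:weak}, the hypotheses of Theorem~\ref{thm:weak} are in force and $a = (nh^{d+1})^{-1/2} \le 1$. Equation \eqref{SDE} says that $U = \sU V$ for $V(t) = \int_0^t Q(s)^{1/2}\, dW(s)$. So it remains to verify the claims about $Q$ and to show that $V_n \weak V$. Write
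\begin{equation}\label{S}
S_n := V_n - \E V_n = \sum_{i=1}^n (\xi_i - \E \xi_i), \qquad \xi_i(t) = a \int_0^t \nabla K\Big(\frac{\X(r) - X_i}{h}\Big)\, dr.
\end{equation}
The effect of a single observation is bounded as follows.

\begin{lemma}\label{lem:single}
There is $\gamma > 0$ such that, for $0 \le s \le t \le T$,
\begin{equation}\label{chord}
\|\X(t) - \X(s)\| \ge \gamma (t - s).
\end{equation}
Moreover,
\begin{equation}\label{single}
\|\xi_1(t) - \xi_1(s)\| \le Ca \min\{h,\, t - s\}, \qquad n \E\|\xi_1(t) - \xi_1(s)\|^2 \le C(t - s).
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness, a solution of \eqref{flow} that meets a zero of $\nabla f$ is constant. Hence the minimum $c$ of $\|\nabla f(\X(r))\|$ over $r \in [0,T]$ is positive, and \eqref{chord} follows from
\[
\kappa_1 \|\X(t) - \X(s)\| \ge f(\X(t)) - f(\X(s)) = \int_s^t \|\nabla f(\X(r))\|^2\, dr \ge c^2 (t - s).
\]
The integrand that defines $\xi_1$ is bounded, and vanishes unless $\|\X(r) - X_1\| \le h$. By \eqref{chord}, two such times $r$ differ by at most $2h/\gamma$, which proves the first bound in \eqref{single}. For each $r$, the integrand is nonzero with probability at most $Ch^d$, so $\E\|\xi_1(t) - \xi_1(s)\| \le Cah^d(t-s)$. Together with the first bound, this gives
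\[
n \E\|\xi_1(t) - \xi_1(s)\|^2 \le n \cdot Cah \cdot Cah^d (t - s),
\]
and $na^2h^{d+1} = 1$.
\end{proof}

\subsection{Convergence of the finite dimensional marginals}
\label{sec:marginals}

\paragraph{Mean}
By \eqref{bias}, $\|\E V_n\|_T \le C h^\beta / a = C (nh^{d+1+2\beta})^{1/2} \to 0$. It is thus enough to show that $S_n \weak V$.

\paragraph{Variance}
Fix $0 \le t \le t' \le T$. We have
\[
\Cov\big(S_n(t), S_n(t')\big) = n \E\big[\xi_1(t) \xi_1(t')^\top\big] - n \E\xi_1(t) \E\xi_1(t')^\top.
\]
Since $n \E \xi_1(t) = a^{-1} \int_0^t \E \nabla \fh(\X(s))\, ds = O(1/a)$, the last term is $O(1/(na^2)) = O(h^{d+1})$. The first term on the right is an integral over two times $s \le t$, $r \le t'$ and over the value $y$ of $X_1$. Substituting $y = \X(s) - hz$ and $r = s + h\tau$ turns it into
\[
\int_0^t \int_{-s/h}^{(t'-s)/h} \int_{\bbR^d} f(\X(s) - hz)\, \nabla K(z)\, \nabla K\Big(z + \frac{\X(s + h\tau) - \X(s)}{h}\Big)^{\!\top} dz\, d\tau\, ds.
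\]
The integrand is bounded, and by \eqref{chord} it vanishes unless $\|z\| \le 1$ and $|\tau| \le 2/\gamma$. For $0 < s < t$, the range of $\tau$ increases to $\bbR$ as $h \to 0$. By dominated convergence,
\begin{equation}\label{cov}
\Cov\big(S_n(t), S_n(t')\big) \to \int_0^t Q(s)\, ds.
\end{equation}
The integrand in \eqref{AQ} vanishes outside the same set, because \eqref{chord} implies $\|\X'\| \ge \gamma$. Hence $Q$ is continuous. By \eqref{cov}, $\int_t^{t'} Q$ is the limit of the covariance matrices of $S_n(t') - S_n(t)$, so it is symmetric and positive semidefinite. Shrinking the interval shows that the same is true of $Q$. Thus $V$ is a well-defined continuous centered Gaussian process, and the limit in \eqref{cov} is $\Cov(V(t), V(t'))$.

\paragraph{Asymptotic normality}
For any $t_1, \dots, t_k$, the vector $(S_n(t_1), \dots, S_n(t_k))$ is a sum of $n$ independent centered vectors. By \eqref{single}, their norms are at most $C \sqrt{k}\, ah \to 0$. By \eqref{cov} and Lindeberg's theorem, this vector converges weakly to $(V(t_1), \dots, V(t_k))$.

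\subsection{Asymptotic equicontinuity}
\label{sec:tight}

Let $0 \le s < t \le T$. Since $a \le 1$ and $\min\{h, t-s\} \le \sqrt{t-s}$, the two bounds in \eqref{single} say that the vectors $\xi_i(t) - \xi_i(s)$ satisfy the hypotheses of Lemma~\ref{lem:moment} with $\sigma = C\sqrt{t-s}$. Taking $p = 4$, we get
\[
\E\|S_n(t) - S_n(s)\|^4 \le C (t - s)^2.
\]
Kolmogorov's criterion now gives $S_n \weak V$, and so $V_n \weak V$. By Proposition~\ref{prp:linear}, $U_n \weak \sU V = U$. This proves Theorem~\ref{thm:weak}. \qed

\section{Discussion}
\label{sec:discussion}

\subsection{Why no logarithm appears}

In a uniform bound on $\nabla^2 \fh - \nabla^2 f$, the logarithm is the price of a maximum over many nearly independent regions of diameter $h$. No such maximum is taken in \eqref{rho}. The supremum at time $s$ concerns a single ball of radius $aR$, which is much smaller than $h$, and the different balls enter only through an integral over $s$. Pointwise accuracy of the Hessian is then enough, and $nh^{d+4} \to \infty$ provides it.

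\subsection{Starting at a critical point}
\label{sec:critical}

Proposition~\ref{prp:linear} also settles the case set aside in Remark~\ref{rem:critical}.

\begin{proposition}
In Theorem~\ref{thm:weak}, suppose instead that $\nabla f(x_0) = 0$ and $f(x_0) > 0$. Then $\sqrt{nh^{d+2}}\,(\Xh - \X)$ converges weakly in $\cC[0,T]$ to
\[
t \mapsto \int_0^t e^{s \nabla^2 f(x_0)} Z\, ds, \qquad Z \sim \mathcal{N}\Big(0,\ f(x_0) \int \nabla K\, \nabla K^\top\Big).
\]
\end{proposition}

\begin{proof}
Here $\X \equiv x_0$. With $a = (nh^{d+2})^{-1/2}$ in \eqref{UV}, we have $V_n(t) = t Z_n$, where
\[
Z_n = \frac1{\sqrt{nh^d}} \sum_{i=1}^n \nabla K\Big(\frac{x_0 - X_i}{h}\Big).
\]
By \eqref{bias}, $\E Z_n \to 0$. The summands are bounded by $C(nh^d)^{-1/2} \to 0$, and
\[
\Cov Z_n = \int f(x_0 - hz) \nabla K(z) \nabla K(z)^\top dz - \frac1n \E Z_n \E Z_n^\top \to \Cov Z.
\]
Hence $Z_n \weak Z$ by Lindeberg's theorem. Now apply Proposition~\ref{prp:linear} with $V(t) = tZ$, for which $\sU V$ is the stated limit.
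\end{proof}

This limit is almost surely nonzero, since its derivative at $t = 0$ is $Z$. The process $\sqrt{nh^{d+1}}\,(\Xh - \X)$ is larger by the factor $h^{-1/2}$, and so it is not tight. The condition $\nabla f(x_0) \ne 0$ in Theorem~\ref{thm:weak} therefore cannot be weakened to $f(x_0) > 0$.

\end{document}
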